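# Every intuitionistic theory is a theory of interactive Turing reduction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Computability logic reads intuitionistic implication as algorithmic reduction between interactive problems. We carry the completeness of this reading from the propositional to the first-order level. Heyting's predicate calculus is shown to be complete for all sentences in which the consequents of negatively occurring implications are Harrop formulas, and a single interpretation refutes all such unprovable sentences. If disjunction and existence are taken relative to the problem universe, as absurdity already is, the whole calculus is sound and complete. Under that reading, the sets of sentences made computable by an interpretation are exactly the intuitionistic theories.

## 1 Introduction

Kolmogorov [15] proposed that intuitionistic logic be understood as a calculus of problems. The classical attempts to make this precise validate too much. The predicate logic of Kleene's realizability is not even arithmetical [19], and Medvedev's logic of finite problems has recently turned out to be undecidable [1, 18]. Läuchli [16] and Constable and Bickford [3] obtained completeness for Heyting's predicate calculus by requiring solutions to be invariant, or uniform across interpretations. One would like something more direct: fixed problems for the atoms, natural operations for the connectives, and plain algorithmic solvability as truth.

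Japaridze's *computability logic* (CL) [7, 11] offers such a setting. A problem is a game between a machine and its environment. Implication is read as a reduction $A\circ\!\!-B$, which extends Turing reduction to interactive problems. Conjunction, disjunction and the quantifiers are read as choices, made by the environment ($\sqcap$) or by the machine ($\sqcup$). Absurdity is a problem to which all atomic problems reduce.

Japaridze conjectured in [7] that Heyting's predicate calculus is sound and complete for this semantics, and proved soundness in [8]. In [9] he proved completeness for the implicative propositional fragment, both for $\circ\!\!-$ and for a second reduction $\succ\!\!-$. He extended the result for $\circ\!\!-$ to all of propositional logic in [10], and Mezhirov and Vereshchagin [17] gave a shorter proof for the positive fragment. We know of no published completeness theorem for a quantified part of the intuitionistic language.

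Our first result is such a theorem. Call a sentence *tame* if no negatively occurring implication in it has a strictly positive $\vee$ or $\exists$ in its consequent. Every sentence without $\vee$ and $\exists$ is tame. Tame sentences may also have hypotheses such as
$$\forall x\,(P(x)\vee\neg P(x))\qquad\text{and}\qquad\forall x\exists y\,R(x,y),$$
the kind that makes realizability non-arithmetical. We prove that **a tame sentence is valid in CL iff it is provable**. For example, Markov's principle, the double negation shift and the constant domain principle are all invalid. One interpretation refutes every unprovable tame sentence, and its atoms are ordinary mass problems.

Our second result concerns the full language and arbitrary theories. Choice disjunction cannot serve all theories: a solution of $P\sqcup Q$ solves $P$ or solves $Q$, whereas the axiom $P\vee Q$ implies neither. The treatment of absurdity suggests what to use instead. If $C$ ranges over the atomic problems, absurdity is the problem of solving whichever $C$ the environment names. In the same way, let $A\vee B$ be the problem of solving whichever $C$ the environment names, given reductions of $C$ to $A$ and to $B$. Treat $\exists$ likewise, and call this the *universal reading*. With $\circ\!\!-$, the new disjunction is equivalent to $A\sqcup B$ whenever the latter is itself an atomic problem.

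We prove that, under the universal reading, **every intuitionistic theory is exactly the set of sentences computable under some interpretation**. This holds for both reductions, and the theory need not be effectively axiomatized or classically consistent. It applies, for instance, to pure logic, to Heyting arithmetic and to intuitionistic set theory. As consequences, every countable Heyting algebra is represented by degrees of interactive problems, and there is an impredicative universe of problems whose logic is exactly second-order intuitionistic propositional logic.

Two limits should be stated. We assert nothing about the completeness of the choice reading for sentences that are not tame. Thus we neither prove the conjecture of [7] in its original form nor subsume [10]. Also, the atoms of our counterinterpretation are infinite games, whereas those of [9] have a single move.

The clauses of the universal reading are those of Russell and Prawitz [20], restricted to atoms as in Ferreira [4] and in base-extension semantics [21, 5]. From [9] we take the plan of issuing distinguishable answers and falsifying a single chain of them, and from [9, 10] the use of a Kripke countermodel against the machine. Identifying copies of a game by infinite sequences of moves is familiar from [2, 13]. The propositional proofs work with finite countermodels, which are not available here. Our environment instead follows one rising path through an infinite model. It decides what the constants denote as it goes, and reads from the machine's own output which copy of a hypothesis it must attack next.

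## 2 Games

We recall what is needed from [11]. A *run* is a finite or infinite sequence of moves, each labeled $\top$ (the machine) or $\bot$ (the environment). A *position* is a finite run. A *game* specifies which runs are legal and who wins them; an illegal run is lost by the first offender. A *problem* is a static game, and all operations below preserve this property. Our games do not depend on valuations.

A *solution* of a problem is an interactive Turing machine (HPM) that wins it against every environment. The environment need not be computable, and may make any finite number of moves between two steps of the machine. A problem is *computable* if it has a solution.

**Choices.** In $\sqcap_m A_m$ the environment names an index $m$, after which $A_m$ is played. If it never does, the machine wins. The game $\sqcup_m A_m$ is the same with the players interchanged.

**Reductions.** Throughout, $\supset$ stands for either $\circ\!\!-$ or $\succ\!\!-$. In $A\supset B$, one copy of $B$ is played together with many copies of $A$, which are indexed by *threads* and accessed through *addresses*.

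- For $\circ\!\!-$, threads are infinite bitstrings and addresses are finite bitstrings. An address *covers* the threads that extend it.
- For $\succ\!\!-$, threads and addresses are positive integers. An address covers only itself.

Each move must have the form $2.\alpha$ or $1.a.\alpha$, with $a$ an address. Given a run $\Gamma$, let $\Gamma^{\downarrow}$ consist of its moves $2.\alpha$ with the prefix erased. For a thread $x$, let $\Gamma^x$ consist of its moves $1.a.\alpha$ such that $a$ covers $x$, with the prefix erased and the labels reversed. The run $\Gamma$ is legal iff $\Gamma^\downarrow$ is legal in $B$ and every $\Gamma^x$ is legal in $A$. It is then $\top$-won iff $\Gamma^\downarrow$ is $\top$-won in $B$ or some $\Gamma^x$ is $\bot$-won in $A$.

For $\circ\!\!-$ this uses the form of branching recurrence introduced in [12] and shown there to be uniformly equivalent to the original one. We say that $B$ is *reducible* to $A$ if $A\supset B$ is computable. Two problems are *equivalent* if each is reducible to the other.

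**Mass problems.** A set $S$ of infinite sequences of natural numbers is identified with the following problem. Only $\top$ has legal moves, and these are arbitrary numbers. It wins iff its moves form an infinite sequence belonging to $S$.

## 3 Intuitionistic logic

### 3.1 Syntax

Terms are built from variables and the constants $1,2,3,\ldots$ by means of an effectively given stock of function letters, possibly empty. Choice quantifiers range over closed terms, and a closed term is played as its number in a fixed effective enumeration. Without function letters this is the usual setting of CL. With them, it amounts to interpreting function letters as the computable term-forming operations.

There are infinitely many *ordinary* and infinitely many *reserved* predicate letters of each arity. The reserved ones merely supply further atomic problems. *Formulas* are built from atoms with ordinary letters, and from absurdity $\mathbf 0$, using $\to,\wedge,\vee,\forall,\exists$. These symbols always denote the intuitionistic operators, and $\vdash$ is derivability in Heyting's predicate calculus. A sentence is *pure* if it has no constants; nullary function letters are allowed.

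*Game formulas* are generated from atoms, with letters of either kind, by forming
$$A\supset B,\qquad \sqcap_{i\in I}\,\bar x_i\,A_i,\qquad \sqcup_{i\in I}\,\bar x_i\,A_i .$$
Here $I$ is countable and nonempty, and each $\bar x_i$ is a finite, possibly empty, tuple of bound variables. An *option* of such a choice is a pair $(i,\bar\tau)$ with $\bar\tau$ a tuple of closed terms. The corresponding *component* is $A_i(\bar\tau)$. Options are played by their names in a fixed naming. Binary choices and choice quantifiers are special cases, with their usual moves. A *game sentence* is a closed game formula containing finitely many constants.

Let $C_1,C_2,\ldots$ be an effective enumeration of all closed atoms. We write $\sqcap_C X(C)$ for $\sqcap_P\,\bar z\,X(P(\bar z))$, where $P$ ranges over all predicate letters. The option leading to $X(C_n)$ is named $n$.

An *interpretation* $*$ assigns a problem to each closed atom, and hence a problem $A^*$ to each game sentence $A$. We call $A$ *valid* if every $A^*$ is computable, and *uniformly valid* if one machine solves every $A^*$.

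The **choice reading** $F^c$ of a formula $F$ replaces $\to$ by $\supset$, replaces $\wedge,\forall$ by the corresponding $\sqcap$-operators and $\vee,\exists$ by the corresponding $\sqcup$-operators, and replaces $\mathbf 0$ by $\sqcap_C C$. The last is a universal problem in the sense of [10]. The **universal reading** $F^u$ differs only in the clauses
$$(A\vee B)^u=\sqcap_C\Big(\big((A^u\supset C)\sqcap(B^u\supset C)\big)\supset C\Big),$$
$$(\exists xA)^u=\sqcap_C\Big(\sqcap x\,(A^u\supset C)\supset C\Big).$$
The two readings coincide on formulas without $\vee$ and $\exists$.

An occurrence in a game formula is *negative* if it lies in an odd number of antecedents, and *positive* otherwise. A game formula is *Harrop* if it is an atom, a $\sqcap$-choice among Harrop formulas, or $A\supset B$ with $B$ Harrop. It is **tame** if every negatively occurring implication in it has a Harrop consequent. A formula $F$ is tame if $F^c$ is. Note that $F^u$ is always tame, since it contains no $\sqcup$.

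### 3.2 Kripke semantics

We use ordinary Kripke models, with nonempty increasing domains $D_w$, each closed under the interpretations of the function letters. Forcing extends to game formulas by treating $\supset$ as implication and stipulating:

- $w$ forces $\sqcap_{i}\bar x_iA_i$ iff every $v\ge w$ forces $A_i(\bar d)$ for all $i$ and all $\bar d$ in $D_v$;
- $w$ forces $\sqcup_{i}\bar x_iA_i$ iff $w$ forces $A_i(\bar d)$ for some $i$ and some $\bar d$ in $D_w$.

Forcing persists upward. A game sentence is *refutable* if it is not forced at some world $w$ of some countable model, under some assignment of elements of $D_w$ to its constants.

**Lemma 3.1** *Let $T$ be a set of pure sentences and $F$ a sentence with $T\nvdash F$. Then there are a countable model, a world and an assignment at which $G^u$ is forced for every $G\in T$, while neither $F^c$ nor $F^u$ is forced.*

**Proof.** By Kripke completeness [23, Chapter 2], take a countable model, a world and an assignment forcing $T$ but not $F$. To each constant-free formula $G(\bar y)$ allot its own reserved letter $Q_G$. Let $Q_G(\bar d)$ be forced exactly where $G(\bar d)$ is, and let the remaining reserved letters be forced nowhere.

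By induction on $G$, the formulas $G$, $G^c$ and $G^u$ are forced at the same worlds under the same assignments. For $\mathbf 0$, observe that $Q_{\mathbf 0}$ is forced nowhere. If $G$ is a disjunction or an existential formula, $G$ clearly implies $G^u$, and the converse follows by taking $Q_G(\bar d)$ for $C$. The other cases are immediate. □

### 3.3 Main theorems

**Theorem 3.2** *There is an interpretation $*$, sending each closed atom to a mass problem with countable complement, for which the following hold.*

*(a) If $F$ is a tame sentence and $\supset$ is $\circ\!\!-$, then*
$$\vdash F\iff F^c\text{ is uniformly valid}\iff F^c\text{ is valid}\iff (F^c)^*\text{ is computable}.$$

*(b) For every sentence $F$ and either meaning of $\supset$, the same equivalences hold with $F^u$ in place of $F^c$.*

*In both cases, a uniform solution can be constructed effectively from a proof of $F$.*

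**Theorem 3.3** *Let $\supset$ have either meaning.*

*(a) For every interpretation $\star$, the set of sentences $F$ with $(F^u)^\star$ computable is closed under intuitionistic derivability.*

*(b) For every set $T$ of pure sentences there is an interpretation $\star$ such that, for all sentences $F$,*
$$T\vdash F\iff (F^u)^\star\text{ is computable}.$$

Section 4 proves the soundness parts. Theorem 3.2 is completed in Section 5, and Theorem 3.3 in Section 6.

## 4 Soundness

Call a formula *basic* if it is built from atoms by $\to,\wedge,\forall$ alone. We rely on the following published results.

**Fact 4.1** *(a) Let $G$ be a provable sentence without $\mathbf 0$ and without function letters. If $\supset$ is $\circ\!\!-$, a uniform solution of $G^c$ can be constructed effectively from a proof of $G$ [8]. The same holds for $\succ\!\!-$ if $G$ is basic, by Girard's embedding [6] and the soundness of affine logic [11, Section 11].*

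*(b) For any problems $A$ and $B$, a solution of $B$ can be constructed effectively from solutions of $A$ and $A\supset B$ [11, Sections 10 and 13].*

In the next lemma, formulas may contain auxiliary predicate letters, interpreted by arbitrary problems.

**Lemma 4.2** *Suppose $G_1,\ldots,G_n\vdash G$, where these sentences do not contain $\mathbf 0$, and are basic if $\supset$ is $\succ\!\!-$. Under any interpretation, a solution of $G^c$ can be constructed effectively from the derivation and from solutions of the $G_i^c$. The construction does not depend on the interpretation.*

**Proof.** By Fact 4.1(b) and the deduction theorem, we may assume $n=0$. Take a Hilbert-style proof of $G$, with modus ponens and generalization as its rules. By the separation property, we may assume that it avoids $\mathbf 0$, and is basic if $G$ is.

For each line we construct an algorithm that takes closed terms for its free variables and returns a solution of the resulting instance. As a game, an instance of an axiom is an interpretation of a provable function-free sentence. For example, $\forall xA(x)\to A(\tau)$ is an interpretation of $\forall xP(x)\to P(m)$, where $m$ is the number of $\tau$. So Fact 4.1(a) applies. For modus ponens, use Fact 4.1(b), substituting any closed term for variables that disappear. For generalization, wait for the environment's choice and then run the solution of the chosen instance. □

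Let $V$ be an auxiliary unary letter. Given an interpretation $*$, interpret $V$ at the $n$th closed term as $C_n^*$. Then $\sqcap_C X(C)$ and $\sqcap z\,X(V(z))$ are the same game. Hence $F^u$ is, as a game, the choice reading of a basic formula $F^V$. This formula is obtained by writing $\forall z$ and $V(z)$ for $\sqcap_C$ and $C$ in the clauses for $\mathbf 0,\vee,\exists$.

**Lemma 4.3** *Suppose $F_1,\ldots,F_n\vdash F$. Under any interpretation, a solution of $F^u$ can be constructed effectively from the derivation and from solutions of the $F_i^u$. The construction does not depend on the interpretation. If $\supset$ is $\circ\!\!-$, the same holds for the choice reading.*

**Proof.** Put $J(G)=\forall z\,((G\to V(z))\to V(z))$. For each ordinary letter $P$, consider the sentence
$$\forall\bar y\,\big(J(P(\bar y))\to P(\bar y)\big).\tag{1}$$
Its choice reading has a solution independent of the interpretation. Indeed, once the environment has chosen $\bar\tau$, compute the closed term $\sigma$ whose number is that of the atom $P(\bar\tau)$. What remains to be played is the choice reading of the provable basic sentence $J(V(\sigma))\to V(\sigma)$, so Lemma 4.2 applies.

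Call $G$ *stable* if $J(G)\to G$ is derivable from the sentences (1). All atoms are stable, including $V(z)$. Stability is preserved by $\wedge$, by $\forall$, and by prefixing any antecedent. Hence every $G^V$ is stable.

Now translate a natural deduction derivation of $F$. The introduction rules for $\vee$ and $\exists$ translate directly. For $\vee$-elimination, from $(A\vee B)^V$, $A^V\to G^V$ and $B^V\to G^V$ one obtains $J(G^V)$, and then $G^V$ by stability. The eliminations of $\exists$ and $\mathbf 0$ are handled in the same way. Thus $F^V$ is derivable from the $F_i^V$ and finitely many sentences (1), and Lemma 4.2 applies.

For the choice reading, replace only $\mathbf 0$ by $\forall zV(z)$. The sentences (1) yield $\forall zV(z)\to G$ for atomic $G$, and hence for all $G$. Apply Lemma 4.2 again. □

This proves Theorem 3.3(a), and the soundness and effectiveness claims of Theorem 3.2.

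## 5 Main lemma

**Lemma 5.1** *Let $\mathcal F$ be a countable set of tame refutable game sentences. There is an interpretation $*$, sending each closed atom to a mass problem with countable complement, such that $F^*$ is not computable for any $F\in\mathcal F$ and either meaning of $\supset$.*

The lemma completes the proof of Theorem 3.2. Let $\mathcal F$ consist of $F^c$ for all unprovable tame $F$, together with $F^u$ for all unprovable $F$. These are refutable by Lemma 3.1. So computability under $*$ implies provability, and the remaining implications hold by Lemma 4.3 or trivially.

We now prove the lemma. Until Section 5.4, fix a tame game sentence $F$, a refutation of it, a meaning of $\supset$, and a set $R$ of natural numbers. Atoms will be mass problems, so the legal runs of $F$ do not depend on the interpretation. We assume that the machine moves legally, since otherwise it loses.

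### 5.1 Terminology and notation

**Sites.** A *site* specifies one copy of one subgame of $F$. It is a finite sequence of steps, and has a sentence and a sign.

- The empty site has sentence $F$ and is positive.
- If $s$ has sentence $A\supset B$, then $s{\downarrow}$ has sentence $B$ and the same sign. For each thread $x$, the site $sx$ has sentence $A$ and the opposite sign.
- If $s$ has a choice sentence and $m$ names an option, then $sm$ has the corresponding component as its sentence, and the same sign.

Since game formulas are well founded, there is no infinite sequence of sites each properly extending the previous one. We write $s|j$ for the initial segment of $s$ of length $j$. The *spine* of a negative site consists of its initial segments from the one ending in its last thread up to the site itself. All sites on the spine are negative.

Given a legal run $\Gamma$, we define which sites are *present* in it, and their *local runs*.

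- The empty site is present, with local run $\Gamma$.
- If an implication site $s$ is present with local run $\Theta$, then $s{\downarrow}$ and all $sx$ are present, with local runs $\Theta^\downarrow$ and $\Theta^x$.
- If a choice site $s$ is present and its local run is $m$ followed by $\Theta$, then $s$ is *resolved*, and $sm$ is present with local run $\Theta$.

Presence persists, and local runs grow, as the play goes on. The environment is the player who resolves positive $\sqcap$-sites and negative $\sqcup$-sites, and who moves at negative atomic sites. The machine resolves the other choices and moves at positive atomic sites.

**Cells.** A *cell* is like a site, but has addresses in place of threads. It *covers* the sites obtained by replacing each address by a thread that the address covers. Its sentence, sign and spine are defined as for sites. A cell *refines* another if it covers only sites covered by the other. It is *present* if all the sites it covers are present.

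To *move $\alpha$ at* a present cell is to make the move consisting of $2.$ for each step $\downarrow$ and $1.a.$ for each address $a$, in order, followed by $\alpha$. We do this only at atomic cells and at cells covering unresolved choice sites. Such a move appends $\alpha$ to the local runs of the covered sites, and is legal if it is legal in each of them. It adds nothing to the local run of any other atomic or unresolved choice site.

**Stages.** The environment acts in stages $t=1,2,\ldots$, one before each step of the machine. Let $\Phi_t$ be the position at the start of stage $t$, and let $N_t$ be $t$ plus the number of symbols in $\Phi_t$. A *$t$-address* is a bitstring of length $N_t$ in the case of $\circ\!\!-$, and a number at most $N_t$ in the case of $\succ\!\!-$.

A cell is *$t$-visible* if it is present in $\Phi_t$ and all its addresses are $t$-addresses. We shall use the following properties.

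- All sites covered by a $t$-visible cell have the same local run in $\Phi_t$. For $\circ\!\!-$ this is because no address in $\Phi_t$ is longer than $N_t$. We call this run the *$t$-run* of the cell.
- Distinct $t$-visible cells cover disjoint sets of sites.
- There are finitely many $t$-visible cells, since they form a finitely branching well-founded tree.
- A site present in the eventual run is covered by a $t$-visible cell for all large $t$, and these cells successively refine one another.

**Tags.** At stage $t$, the environment will move at each negative atomic $t$-visible cell $c$. Its move will be a number coding the triple $(t,c,R\cap[0,t])$, called a *tag* with stage $t$ and cell $c$.

A sequence of numbers is *coherent* if its members are tags issued in the play, their stages strictly increase, and the cell of each refines the cell of the preceding one. An infinite coherent sequence *identifies* the unique site covered by all its cells. That site is present, negative and atomic.

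The local run of a present negative atomic site is called its *stream*. The stream is infinite and coherent, it identifies that very site, and $R$ is computable from it.

### 5.2 The counterstrategy $\mathcal E$

The idea is as follows. The strategy $\mathcal E$ keeps one *goal* false in the Kripke model. When the goal is an atom, the machine must output a sequence, and its only hope is to copy a stream. The tags in the copy reveal which hypothesis it is using. Then $\mathcal E$ takes a false premise of that hypothesis as its next goal.

Formally, $\mathcal E$ maintains a world $w$ and a finite assignment $\nu$ of elements of $D_w$ to constants. Initially these come from the refutation of $F$. Fix an element $d_0$ of the initial domain. A sentence whose constants all lie in the domain of $\nu$ *holds* if $w$ forces it under $\nu$, and *fails* otherwise. The world only rises and $\nu$ only grows, so a sentence that holds continues to hold. To *name* a tuple $\bar d$ is to pick distinct constants outside the domain of $\nu$ and assign $\bar d$ to them.

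The strategy also maintains a *chain* of levels $0,\ldots,k$.

- Level $i$ has a *path* $\pi_i$, which is a finite sequence of steps containing no threads.
- Each level $i<k$ has a number $j_i$.
- Each level $i>0$ has its own thread $x_i$, namely $0^i1000\ldots$ for $\circ\!\!-$ and $i$ for $\succ\!\!-$.

Initially $k=0$, the path $\pi_0$ is empty, and the goal is $F$. Stage $t$ consists of four routines.

**Routine 1.** Assign $d_0$ to every unassigned constant occurring in the sentence of a $t$-visible cell.

**Routine 2.** Issue the tag of stage $t$ at every negative atomic $t$-visible cell.

**Routine 3.** Consider each negative $t$-visible cell whose $t$-run is empty and whose sentence is a $\sqcup$-choice that holds. Pick $i$ and $\bar d$ such that $w$ forces $A_i(\bar d)$, name $\bar d$, and make the corresponding choice at the cell.

**Routine 4.** Skip this routine if the chain has been closed. Otherwise, first *locate* the goal by computing stages $t_i$ and cells $c_i$ for $i=0,\ldots,k$, starting from $t_0=t$ and $c_0=\pi_0$.

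If $c_i$ is not $t_i$-visible, end the stage. If $c_i$ is atomic, take the longest initial segment of its $t_i$-run that is coherent with respect to the tags issued so far. The last member of this segment, if there is one, is the *latest tag* of level $i$.

For $i<k$, end the stage unless the latest tag exists and has a stage $t'>i+1$. Where $c'$ is its cell and $a$ is the $t'$-address covering $x_{i+1}$, put
$$t_{i+1}=t',\qquad c_{i+1}=(c'|j_i)\,a\,\pi_{i+1}.$$

If a $t_k$-visible cell $c_k$ has been reached, act according to the form of the goal.

**(a)** *The goal is $A\supset B$.* Raise $w$ so that $A$ holds and $B$ fails. Append $\downarrow$ to $\pi_k$. The new goal is $B$.

**(b)** *The goal is a $\sqcap$-choice.* Raise $w$, and pick $i$ and $\bar d$, so that $w$ does not force $A_i(\bar d)$. Name $\bar d$, make the corresponding choice at $c_k$, and append it to $\pi_k$. The new goal is the chosen component.

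**(c)** *The goal is a $\sqcup$-choice.* If the $t_k$-run of $c_k$ is empty, do nothing. Otherwise append its first move to $\pi_k$. The new goal is the component chosen by that move.

**(d)** *The goal is an atom.* If level $k$ has no latest tag, do nothing. Otherwise let $c'$ be the cell of that tag. Suppose some cell on the spine of $c'$ has a sentence $A\supset B$ in which $A$ fails. Then let $j_k$ be the length of the first such cell, open level $k+1$ with the empty path, and make $A$ the goal. If there is no such cell, *close* the chain.

All discretionary choices are made by taking the first candidate in a fixed enumeration.

**Claim 5.2** *The routines are well defined, the current goal always fails, and $\mathcal E$ moves legally.*

**Proof.** Compare the locating computations at two stages. We show by induction on $i$ that the later $t_i$ is at least the earlier one, and that the later $c_i$ refines the earlier one once the part $\pi_i$ is removed from both. This is clear for $i=0$. When level $i$ has an atomic goal, $\pi_i$ no longer changes. So the later run at $c_i$ extends the earlier one, and the same is true of their longest coherent initial segments. The statement for $i+1$ follows.

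In particular, all the cells $c'$ met at level $i$ agree, apart from their addresses, with the one from which $j_i$ was determined. Hence $c_{i+1}$ is a positive cell, and the sentence of $c_k$ is the current goal.

The world changes only in cases (a) and (b), where the new goal is chosen to fail. In case (c), the cell of the chosen component is $t_k$-visible, so its constants have been assigned by Routine 1. The component fails because the $\sqcup$-sentence does. In case (d), the cells on the spine were visible when the tag was issued, so their constants have also been assigned. The new goal fails by its choice.

The moves of Routines 2 and 3 are clearly legal. In case (b), the cell $c_k$ is present, and we must check that no site it covers has been resolved. Only case (b) resolves positive $\sqcap$-sites. Its earlier moves at level $k$ were made at shorter paths. Moves at level $0$ involve no address. Moves at distinct levels $i>0$ have incompatible last addresses: these equal $i$ for $\succ\!\!-$, and begin with $0^i1$ for $\circ\!\!-$ because $N_{t_i}\ge t_i>i$. So the move is legal. □

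### 5.3 Constructing a counterinterpretation

Let $\Gamma$ be the run of a play by $\mathcal E$ against a machine that moves legally. By well-foundedness, each path $\pi_i$ eventually stops changing. The machine may give a level misleading directions, so we single out the levels at which $\mathcal E$ tracks an actual site.

Level $0$ is *real*, and its root $r_0$ is the empty site. For a real level $i$, put $g_i=r_i\pi_i$, using the final value of $\pi_i$. If $g_i$ is atomic, let $E_i$ be its sentence and $\beta_i$ its local run in $\Gamma$. If $\beta_i$ is infinite and coherent, let $h_i$ be the site that it identifies. If, in addition, level $i+1$ is opened, then that level is real, with root
$$r_{i+1}=(h_i|j_i)\,x_{i+1}.$$
The following claim, proved along with this recursion, shows that the definition makes sense.

**Claim 5.3** *Let level $i$ be real. Then $g_i$ is present in $\Gamma$, and is either an unresolved $\sqcup$-site or atomic. If it is atomic and $\beta_i$ is infinite and coherent, then case (d) opens level $i+1$ or closes the chain at level $i$, using a cell $c'$ that covers $h_i$.*

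**Proof.** We use induction on $i$, and prove two further statements.

1. Whenever $c_i$ is computed, it covers $r_i\pi_i$ for the current value of $\pi_i$.
2. If the chain is never closed, $c_i$ is computed at all late stages, and $t_i\to\infty$.

These are clear for $i=0$. For $i>0$, the runs examined at level $i-1$ are initial segments of $\beta_{i-1}$. Hence the cells of its latest tags cover $h_{i-1}$, which gives statement 1. If the chain is never closed, these initial segments grow without bound, and each member of $\beta_{i-1}$ is eventually issued. So the stages of the latest tags tend to infinity, which gives statement 2.

The root $r_i$ is present, either trivially or because $h_{i-1}$ is. By statement 1, each step appended to $\pi_i$ leads to a present site. So $g_i$ is present. If the chain is never closed, statement 2 now shows that $c_i$ is $t_i$-visible at all late stages.

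Suppose level $i$ remains the last level forever and the chain is never closed. Then Routine 4 reaches its case distinction at all late stages, yet does nothing. So $g_i$ is not an implication, a $\sqcap$-choice or a resolved $\sqcup$-choice. Nor is it an atom with an infinite coherent local run, since a latest tag would then appear. The claim holds in this situation.

In any other situation, case (d) opens level $i+1$ or closes the chain at level $i$. Then $g_i$ is atomic, and the tag used belongs to $\beta_i$. If $\beta_i$ is infinite and coherent, the cell of that tag covers $h_i$. □

Define the countable set
$$\mathcal B=\{(E_i,\beta_i):\ \text{level }i\text{ is real, }g_i\text{ is atomic, and }\beta_i\text{ is infinite}\}.$$

**Claim 5.4** *Let $*$ send each closed atom $C$ to a mass problem $S_C$, and suppose that:*

*(i) $\beta\notin S_C$ whenever $(C,\beta)\in\mathcal B$;*

*(ii) if $\beta$ is the stream of a present negative site with sentence $C$, and $(C,\beta)\notin\mathcal B$, then $\beta\in S_C$.*

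*Then $\Gamma$ is a $\bot$-won run of $F^*$.*

**Proof.** Call a present site *won* if its local run is a $\top$-won run of its interpreted sentence, and *lost* otherwise. An implication site $s$ is lost iff $s{\downarrow}$ is lost and all the sites $sx$ are won. A resolved choice site has the same status as its present child. An unresolved one is won iff it is a $\sqcap$-site.

Call a site a *goal site* if it lies between $r_i$ and $g_i$, inclusive, for some real level $i$. We show that every goal site $s$ is lost, assuming this for all goal sites that properly extend $s$. Such an induction is legitimate by well-foundedness. The empty site is a goal site, so the claim will follow.

If $s=g_i$, then by Claim 5.3 it is an unresolved $\sqcup$-site, or an atomic site whose local run is finite or excluded by (i). So it is lost. If $s$ is any other choice site, its present child is a goal site, and the induction hypothesis applies.

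It remains to consider $s$ with sentence $A\supset B$. The goal site $s{\downarrow}$ is lost. Also, $A$ holds from the moment when case (a) was applied to $s$. Suppose, for a contradiction, that some $u_0=sx$ is lost.

Form a sequence $u_0,\ldots,u_n$ by passing from an implication site to its consequent, and from a resolved choice site to its present child, for as long as possible. All these sites are negative and lost, and they form the spine of $u_n$. Since $u_n$ is lost, it is an unresolved $\sqcup$-site or an atomic site.

We shall use the following observation.

> $(\dagger)$ Suppose that, at some moment, $A$ holds, Routine 1 has been applied to a visible cell covering $u_n$, and the antecedents of all implications among $u_0,\ldots,u_{n-1}$ hold. Then the sentence of $u_n$ holds.

Indeed, all the relevant constants have been assigned, and holding passes from each $u_l$ to $u_{l+1}$. At a $\sqcap$-site this follows from the forcing clause, and at an implication from modus ponens. A $\sqcup$-site was resolved by Routine 3 with a component that held then, and so holds still.

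*Case 1: $u_n$ is an unresolved $\sqcup$-site.* None of the earlier $u_l$ is an implication. Otherwise, by tameness, its consequent would be Harrop, and so would all later sentences on the spine, including that of $u_n$. By $(\dagger)$, the sentence of $u_n$ holds at all late stages. Routine 3 therefore resolves $u_n$, a contradiction.

*Case 2: $u_n$ is atomic.* Let $C$ be its sentence and $\beta$ its stream. Since $u_n$ is lost, (ii) gives $(C,\beta)=(E_m,\beta_m)$ for some real level $m$. A stream identifies its own site, so $h_m=u_n$. By Claim 5.3, case (d) acted at level $m$ using a cell that covers $u_n$.

If it opened level $m+1$, then $r_{m+1}=u_lx_{m+1}$ for some implication site $u_l$ on the spine. This is a goal site properly extending $s$, so it is lost by the induction hypothesis. But then $u_l$ is won, a contradiction.

If it closed the chain, then all the antecedents on the spine held at that moment. So did $A$, because case (a) is never applied after the chain is closed. By $(\dagger)$, $C$ held. But $C=E_m$ was the goal at that moment, and failed by Claim 5.2. This is again a contradiction. □

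### 5.4 From one play to all plays

We must now satisfy the conditions of Claim 5.4 for all sentences and machines at once. This is the purpose of the parameter $R$.

Enumerate, as $e=1,2,\ldots$, all triples consisting of a member of $\mathcal F$, a meaning of $\supset$, and an HPM. Fix a refutation of each member of $\mathcal F$. For each triple, the moves of $\mathcal E$ at stage $t$ are a fixed function of the finite history of the play and of $R\cap[0,t]$. Let $Z$ be a set of natural numbers encoding these countably many functions.

By the relativized Kleene–Post theorem [14], there are sets $R_1,R_2,\ldots$ such that
$$R_e\not\le_T Z\oplus R_{e'}\qquad\text{whenever }e\ne e'.\tag{2}$$

In play $e$, let the machine of the $e$th triple face $\mathcal E$ with $R=R_e$. If the machine ever moves illegally, it loses under every interpretation by mass problems, and we put $\mathcal B_e=\emptyset$. Otherwise let $\Gamma_e$ be the resulting run and $\mathcal B_e$ the set defined in Section 5.3.

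Every sequence occurring in $\mathcal B_e$ is computable from $Z\oplus R_e$. To see this, note first that $\Gamma_e$ is so computable. An infinite local run is computable from $\Gamma_e$ and the finitely many threads of its site. The site $g_0$ has no threads. The threads of $g_{i+1}$ are the computable thread $x_{i+1}$ and some threads of $h_i$, which are computable from $\beta_i$. So the assertion follows by induction on $i$.

Now let $*$ send each closed atom $C$ to
$$S_C=\{\beta:\ (C,\beta)\notin\mathcal B_e\text{ for every }e\}.$$
This set has countable complement, and condition (i) of Claim 5.4 holds in every legal play. A stream of play $e$ computes $R_e$. By (2), it therefore cannot occur in $\mathcal B_{e'}$ for any $e'\neq e$. So condition (ii) holds too.

Every machine thus loses its play, and no member of $\mathcal F$ is computable under $*$. This proves Lemma 5.1, and with it Theorem 3.2. □

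## 6 From logic to theories

**Proof of Theorem 3.3(b).** After adding a provable sentence if necessary, enumerate $T$ as $T_1,T_2,\ldots$, allowing repetitions. Put
$$O=\sqcap_n\,T_n^u .$$
If $T\nvdash F$, the game sentence $O\supset F^u$ is refutable by Lemma 3.1. It is tame because it contains no $\sqcup$. By Lemma 5.1, there is an interpretation $*$ such that
$$(O\supset F^u)^*\text{ is not computable whenever }T\nvdash F.\tag{3}$$
Define $\star$ on all closed atoms by
$$C^\star=O^*\supset C^* .$$

Let $o$ be an auxiliary nullary letter. For a basic formula $G$, let $G^o$ be the result of replacing each atom $X$ by $o\to X$. Then $G^o$ is provably equivalent to $o\to G$. This follows by induction, using the provable equivalences
$$\big((o\to A)\to(o\to B)\big)\leftrightarrow\big(o\to(A\to B)\big),$$
$$\big((o\to A)\wedge(o\to B)\big)\leftrightarrow(o\to A\wedge B),$$
$$\forall x\,(o\to A)\leftrightarrow(o\to\forall xA).$$

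Interpret $o$ as $O^*$, and the other letters, including $V$, according to $*$. The choice reading of $(F^V)^o$ is then the game $(F^u)^\star$, and that of $o\to F^V$ is $(O\supset F^u)^*$. By Lemma 4.2,
$$(F^u)^\star\text{ is computable}\iff(O\supset F^u)^*\text{ is computable}.\tag{4}$$

If $T\nvdash F$, then $(F^u)^\star$ is not computable, by (3) and (4).

Conversely, each $(O\supset T_n^u)^*$ is computable, since it is an interpretation of $\sqcap x\,P(x)\supset P(n)$. By (4), each $(T_n^u)^\star$ is computable. So if $T\vdash F$, Lemma 4.3 shows that $(F^u)^\star$ is computable. □

## 7 Two applications

Both applications involve only the original operations $\supset$ and $\sqcap$ of CL, and hold for either meaning of $\supset$. The first may be compared with Sorbi's embedding results for the Medvedev lattice [22].

**Corollary 7.1** *For every countable Heyting algebra $H$ there are problems $A_a$, for $a\in H$, such that:*

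- *$A_b$ is reducible to $A_a$ iff $a\le b$;*
- *$A_{a\wedge b}$ is equivalent to $A_a\sqcap A_b$;*
- *$A_{a\to b}$ is equivalent to $A_a\supset A_b$.*

**Proof.** Take a nullary letter $P_a$ for each $a\in H$. Let $T$ consist of all the sentences
$$P_{a\wedge b}\leftrightarrow(P_a\wedge P_b),\qquad P_{a\to b}\leftrightarrow(P_a\to P_b).$$
If $a\le b$, then $a=a\wedge b$, and so $T\vdash P_a\to P_b$. The converse follows by evaluating each $P_a$ as $a$ in $H$. Apply Theorem 3.3(b) and put $A_a=P_a^\star$. □

Second-order intuitionistic propositional logic has $\to$ and $\forall$ as its only primitives. Given a sequence $A_1,A_2,\ldots$ of problems, read a variable $p$ as $A_p$, read $\to$ as $\supset$, and read $\forall p$ as the environment's choice of an index. Call the sequence *impredicative* if, for each second-order formula $G(\bar p)$, there is a computable function $g$ such that
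$$\sqcap\bar p\,\big(A_{g(\bar p)}\supset G(\bar p)\big)\qquad\text{and}\qquad\sqcap\bar p\,\big(G(\bar p)\supset A_{g(\bar p)}\big)$$
are computable. Such a sequence already contains, up to equivalence, every problem definable by quantifying over it.

**Corollary 7.2** *There is an impredicative sequence of problems over which the computable closed formulas are exactly the theorems of second-order intuitionistic propositional logic.*

**Proof.** Take a unary predicate letter $P$, and a function letter $g_G$ for each second-order formula $G(\bar p)$. Let $G'$ be the first-order formula obtained by replacing each atomic occurrence of a variable $p$ by $P(p)$. Let $T$ consist of the universal closures of
$$P(g_G(\bar p))\to G'\qquad\text{and}\qquad G'\to P(g_G(\bar p)).$$

A closed $G$ is a second-order theorem iff $T\vdash G'$. In one direction, instantiation of a quantifier by a formula $K(\bar q)$ is simulated by instantiation by the term $g_K(\bar q)$, using the axioms to replace equivalents.

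In the other direction, take a derivation from $T$ involving only $\to$, $\forall$ and $P$, and treat its constants as free variables. Replace each atom $P(\tau)$ by the formula $\tau^\sharp$, where $p^\sharp=p$ and $g_K(\bar\tau)^\sharp=K(\bar\tau^\sharp)$. This replacement commutes with substitution and turns the axioms of $T$ into trivial implications. It therefore yields a second-order proof of $G$.

Apply Theorem 3.3(b), and let $A_n=P(\tau_n)^\star$, where $\tau_n$ is the $n$th closed term. The computable closed formulas are then exactly the theorems. The term-forming operations are computable, so the computability of the axioms of $T$ shows that the sequence is impredicative. □
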